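\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\Xad}{\Xi^{\rm ad}}
\newcommand{\opt}[1]{\Gamma^{#1,{\rm opt}}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short existence proof for mean field games with control on the acceleration and state constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Achdou, Mannucci, Marchi and Tchou proved the existence of relaxed equilibria for deterministic mean field games whose agents choose their acceleration and may not leave a bounded domain. We give a short, self-contained proof of their theorem. The closed graph property of the optimal trajectories follows from an explicit perturbation formula and from a comparison in which the cost of braking cancels. The proof needs no restriction on the initial distribution other than admissibility. It applies to every bounded $C^2$ domain of $\R^n$ and every power $p>1$ of the acceleration.
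\end{abstract}

\section{Introduction}

Mean field games, see Lasry and Lions \cite{LL}, describe Nash equilibria in large populations of interchangeable agents. When the dynamics are deterministic and confined to a region, mass may accumulate on the boundary. It is then convenient to view an equilibrium as a probability measure on trajectories, supported by those which are optimal for the cost that the measure itself generates. For agents who choose their velocity, Cannarsa and Capuani \cite{CC} obtained such \emph{relaxed equilibria} from Kakutani's theorem; see \cite{GMS} for recent results in nonsmooth domains. The main ingredient of the fixed point argument is a closed graph property: limits of optimal trajectories are optimal.

This property is more delicate for agents who choose their acceleration. Suppose that the cost is quadratic. An agent at distance $a$ from the boundary, approaching it with speed $\beta\gg a$, must pay an amount of order $\beta^3/a$ to brake. The value function is therefore neither continuous nor locally bounded. Achdou, Mannucci, Marchi and Tchou proved that equilibria exist in a bounded $C^2$ domain if the initial distribution is supported in a compact set on which this ratio tends to zero at the boundary \cite[Theorem 3.2]{AMMT}.\footnote{Statements of \cite{AMMT} are numbered as in the arXiv version of April 2021.} This is the theorem that we reprove. The original proof rests on an approximation result \cite[Lemma 2.2]{AMMT}, in which trajectories are assembled from up to three pieces, by cubic interpolation, with switching times adjusted case by case.

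The same paper contains two companion results. One concerns convex polygons, where seven cases are distinguished. The other \cite[Theorem 4.2]{AMMT} removes the restriction on the support in dimension one, under an extra assumption on the running cost. There, the cost of braking is computed up to $o(1)$ by solving a variational inequality.

The closest later work is that of Achdou \cite{A}, who develops this computation further and combines it with the results of \cite{AMMT}. For bounded running costs, he obtains the closed graph property on all admissible states, and hence equilibria, in two situations: $n=1$ with any power $p>1$ of the acceleration, and $n>1$ with $p=2$ and a convex $C^3$ domain. He explains that $p=2$ is imposed in the second situation because a sharp estimate is lacking for other powers.

\subsection{Our approach}

We prove that, in a bounded $C^2$ domain and for any $p>1$, an equilibrium exists as soon as almost every agent has an admissible trajectory. Under the assumption on the support made in \cite{AMMT}, we also recover the bounds and the time regularity obtained there. This is Theorem~\ref{th:main}; it contains Theorems 3.2 and 4.2 of \cite{AMMT}. We keep the fixed point scheme of \cite{CC,AMMT} and the local coordinates of \cite{AMMT}, and make three simplifications.

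\paragraph{Moving the initial state}
In local coordinates, the constraint says that one component of the trajectory is nonnegative. This is preserved by multiplying that component by a positive constant, or by adding to it a nonnegative affine or exponential function. These operations suffice to adjust the initial state, see \eqref{eq:formula}. No interpolation or switching time is involved.

\paragraph{Cancelling the cost of braking}
We compare an optimal trajectory with a competitor that \emph{coincides with it} until the hard braking is over. The cost of braking then cancels and never has to be estimated. The end of this initial phase is found by minimizing $t+\sqrt{{\rm dist}(\xi(t),\partial\Omega)}$, an elementary penalization in the spirit of Ekeland's principle \cite{E}. The idea of isolating a short initial phase, and of using weak lower semicontinuity after it, comes from \cite[Lemma 4.4]{AMMT}. What we add is the choice of the phase and the cancellation.

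\paragraph{A single fixed point argument}
In \cite[Theorem 4.2]{AMMT}, a tightness estimate serves to pass to the limit in a sequence of truncated games. We put such an estimate in the definition of the convex set on which Kakutani's theorem is applied. Neither truncation nor disintegration of measures is needed.

\subsection{Organization of the paper}

Section~\ref{sec:control} establishes the closed graph property and the bounds on optimal trajectories. The existence theorem is stated and proved in Section~\ref{sec:mfg}. Section~\ref{sec:polygon} shows that the same proof covers polygons. No result of \cite{AMMT} or \cite{A} is used.

\section{The state constrained optimal control problem}
\label{sec:control}

\subsection{Setting and notation}

Fix $T>0$, $p\in(1,\infty)$ and a bounded domain $\Omega\subset\R^n$, $n\ge1$, of class $C^2$. The signed distance $d$ to $\partial\Omega$, negative in $\Omega$, is $C^2$ near $\partial\Omega$, and its gradient on $\partial\Omega$ is the outer unit normal. The sets of states and of admissible states are
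\[
\Xi=\overline\Omega\times\R^n,\qquad
\Xad=\{(x,v)\in\Xi:\ v\cdot\nabla d(x)\le0\ \text{ if }x\in\partial\Omega\}.
\]
Let $\Gamma$ be the set of $C^1$ curves $\xi:[0,T]\to\overline\Omega$. With the $C^1$ distance, it is a Polish space. We write
\[
e_t(\xi)=(\xi(t),\xi'(t)),\qquad \Gamma[x,v]=\{\xi\in\Gamma:\ e_0(\xi)=(x,v)\}.
\]
Since $d\circ\xi\le0$, we have $e_t(\xi)\in\Xad$ for all $\xi\in\Gamma$ and $t<T$.

The cost depends on a parameter $\mu$ in a metric space $\cM$, which will later represent the other agents.

\begin{assumption}\label{ass:cost}
The function $\ell:\Xi\times[0,T]\to\R$ is continuous and bounded from below. The function $P:\cM\times\Gamma\to\R$ is continuous, and $|P|\le B$ for some constant $B$.
\end{assumption}

This assumption is in force throughout the section. Set $A(\xi)=\frac1p\int_0^T|\xi''|^p\,ds$ if $\xi\in W^{2,p}(0,T;\R^n)$ and $A(\xi)=+\infty$ otherwise, and let
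\begin{equation}\label{eq:cost}
J(\xi)=A(\xi)+\int_0^T\ell(\xi(s),\xi'(s),s)\,ds,\qquad
J^\mu(\xi)=J(\xi)+P(\mu,\xi).
\end{equation}
Thus $J^\mu=A+L^\mu$, where $L^\mu(\xi)$ is bounded from below and jointly continuous in $(\mu,\xi)$. We denote by $\opt{\mu}[x,v]$ the set of minimizers of $J^\mu$ on $\Gamma[x,v]$. Finally, $u(x,v)=\inf_{\Gamma[x,v]}J$ is the value of the unperturbed problem; it equals $+\infty$ outside $\Xad$.

\paragraph{Local coordinates}
For $x\in\overline\Omega$, we choose a $C^2$ diffeomorphism $\Phi$ from an open neighborhood $V$ of $x$ onto an open ball centered at $\Phi(x)=0$, and call $\Psi$ its inverse. If $x\in\Omega$, we take $V\subset\Omega$, and all the coordinates are called \emph{free}. If $x\in\partial\Omega$, the inverse function theorem allows us to take $\Phi_n=-d$. This coordinate is called \emph{constrained} and the others free. In both cases, a point of $V$ belongs to $\overline\Omega$ if and only if its constrained coordinates, if any, are nonnegative.

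\begin{lemma}\label{lem:basic}
The sublevel sets of $J$ and $J^\mu$ are compact. For $(x,v)\in\Xad$, both functionals attain a finite minimum on $\Gamma[x,v]$. The function $u$ is Borel.
\end{lemma}

\begin{proof}
Let $\xi\in\Gamma\cap W^{2,p}$. The mean value of $\xi'$ is $(\xi(T)-\xi(0))/T$, so H\"older's inequality gives
\begin{equation}\label{eq:holder}
|\xi'(t)-\xi'(s)|\le\|\xi''\|_{L^p}|t-s|^{1-\frac1p},\qquad
\|\xi'\|_\infty\le\frac{{\rm diam}\,\Omega}{T}+T^{1-\frac1p}\|\xi''\|_{L^p}.
\end{equation}
By Ascoli's theorem and the weak lower semicontinuity of the $L^p$ norm, $A$ has compact sublevel sets. Adding a continuous function that is bounded from below preserves this property.

If $(x,v)\in\Xad$ and $\varepsilon>0$ is small, the $C^2$ curve $s\mapsto\Psi\big(\varepsilon(1-e^{-s/\varepsilon})D\Phi(x)v\big)$ belongs to the closed set $\Gamma[x,v]$. Hence the infima are finite and attained. Finally, $\{u\le R\}=e_0(\{J\le R\})$ is compact for every $R\in\R$.
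\end{proof}

\subsection{The closed graph property}

\begin{proposition}\label{prop:closed}
Let $\mu_i\to\mu$ in $\cM$ and $\xi^i\to\xi$ in $\Gamma$. If $\xi^i\in\opt{\mu_i}[e_0(\xi^i)]$ for all $i$, then $\xi\in\opt{\mu}[e_0(\xi)]$.
\end{proposition}

\begin{remark}
Nothing is assumed on the initial states, and $J^{\mu_i}(\xi^i)$ may tend to $+\infty$.
\end{remark}

The proof uses two lemmas. Both involve the following condition, which was introduced in \cite[Propositions 2.1 and 3.2]{AMMT}.

\begin{definition}\label{def:tame}
A sequence $(x^i,v^i)$ in $\Xad$ with limit $(x,v)\in\Xad$ is \emph{tame} if either $x\in\Omega$, or $x\in\partial\Omega$ and there exist $\varepsilon_i\to0$ such that, for large $i$,
\begin{equation}\label{eq:tame}
\big(v^i\cdot\nabla d(x^i)\big)_+^{2p-1}\le\varepsilon_i\,|d(x^i)|^{p-1}.
\end{equation}
A compact set $\Theta\subset\Xad$ is tame if all its convergent sequences are tame.
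\end{definition}

\begin{lemma}\label{lem:move}
Let $(x^i,v^i)\to(x,v)$ be a tame sequence and let $\zeta\in\Gamma[x,v]\cap W^{2,p}$. For large $i$, there exist $\zeta^i\in\Gamma[x^i,v^i]\cap W^{2,p}$ such that $\zeta^i\to\zeta$ in $W^{2,p}$, hence in $\Gamma$.
\end{lemma}

\begin{proof}
Take local coordinates at $x$, fix $\tau\in(0,T)$ with $\zeta([0,\tau])\subset V$, and set $Y=\Phi\circ\zeta$ on $[0,\tau]$. We treat one coordinate at a time. Let $y$, $a_i$, $b_i$ be the corresponding components of $Y$, $\Phi(x^i)$, $D\Phi(x^i)v^i$, and let $b=y'(0)$. Then $y(0)=0$, $a_i\to0$ and $b_i\to b$.

For a free coordinate, set $y_i(s)=y(s)+a_i+(b_i-b)s$. For a constrained coordinate, $y$, $a_i$ and $b$ are nonnegative, and we set
\begin{equation}\label{eq:formula}
y_i(s)=\begin{cases}
(b_i/b)\,y(s)+a_i&\text{if }b>0,\\
y(s)+a_i+b_is&\text{if }b=0\text{ and }b_i\ge0,\\
y(s)+a_i\,e^{b_is/a_i}&\text{if }b=0\text{ and }b_i<0.
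\end{cases}
\end{equation}
In the last line, $a_i>0$ because $(x^i,v^i)\in\Xad$. For large $i$, every term in \eqref{eq:formula} is nonnegative.

In all cases, $y_i(0)=a_i$, $y_i'(0)=b_i$, and $y_i\to y$ in $W^{2,p}(0,\tau)$. Only the last line of \eqref{eq:formula} needs checking. There, $|y_i-y|\le a_i$, $|y_i'-y'|\le|b_i|$, and \eqref{eq:tame} gives
\[
\int_0^\tau|y_i''-y''|^p\,ds\le\frac{|b_i|^{2p}}{a_i^p}\int_0^\infty e^{pb_is/a_i}\,ds
=\frac{|b_i|^{2p-1}}{p\,a_i^{p-1}}\le\frac{\varepsilon_i}{p}.
\]

Let $Y^i$ be the curve with components $y_i$. Fix a smooth function $\chi:[0,\tau]\to[0,1]$, equal to $1$ near $0$ and to $0$ near $\tau$. The curves $Z^i=\chi Y^i+(1-\chi)Y$ converge to $Y$ in $W^{2,p}$, hence in $C^1$. For large $i$, they lie in $\Phi(V)$ and their constrained components are nonnegative. Setting $\zeta^i=\Psi\circ Z^i$ on $[0,\tau]$ and $\zeta^i=\zeta$ on $[\tau,T]$ thus defines an element of $\Gamma[x^i,v^i]$. The convergence in $W^{2,p}$ follows from the chain rule $(\Psi\circ Z)''=D\Psi(Z)Z''+D^2\Psi(Z)[Z',Z']$.
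\end{proof}

The second lemma says that a short wait always produces a tame sequence.

\begin{lemma}\label{lem:wait}
If $\xi^i\to\xi$ in $\Gamma$, there exist times $t_i\in[0,T)$, $t_i\to0$, such that $e_{t_i}(\xi^i)$ is a tame sequence with limit $e_0(\xi)$.
\end{lemma}

\begin{proof}
If $\xi(0)\in\Omega$, take $t_i=0$. Otherwise, set $\rho_i=-d\circ\xi^i\ge0$, and let $t_i$ minimize
\[
t\mapsto t+\sqrt{\rho_i(t)}\qquad\text{on }[0,T].
\]
Then $t_i\le\sqrt{\rho_i(0)}\to0$, so $(x^i,v^i):=e_{t_i}(\xi^i)\to e_0(\xi)$. Since only large $i$ matter, we may assume that $t_i<T$ and that $d$ is $C^2$ near $x^i$. We have
\[
v^i\cdot\nabla d(x^i)=-\rho_i'(t_i)\le2\sqrt{\rho_i(t_i)}=2|d(x^i)|^{1/2}.
\]
Indeed, if $\rho_i(t_i)>0$, this says that the right derivative of the minimized function at $t_i$ is nonnegative. If $\rho_i(t_i)=0$, it follows from $\rho_i\ge0$. Hence \eqref{eq:tame} holds with $\varepsilon_i=2^{2p-1}|d(x^i)|^{1/2}\to0$.
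\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
Since $e_0(\xi)\in\Xad$, Lemma~\ref{lem:basic} provides $\zeta\in\opt{\mu}[e_0(\xi)]$. It also shows that $\zeta$ and the $\xi^i$ belong to $W^{2,p}$. Let $t_i$ be given by Lemma~\ref{lem:wait}. By Lemma~\ref{lem:move}, for large $i$ there exist $\zeta^i\in\Gamma[e_{t_i}(\xi^i)]$ with $\zeta^i\to\zeta$ in $W^{2,p}$. Define
\[
\sigma^i(s)=\begin{cases}\xi^i(s)&\text{if }0\le s\le t_i,\\
\zeta^i(s-t_i)&\text{if }t_i\le s\le T.\end{cases}
\]
Positions and velocities match at $t_i$, so $\sigma^i\in\Gamma[e_0(\xi^i)]\cap W^{2,p}$. Moreover, $\sigma^i\to\zeta$ in $\Gamma$. Indeed, on $[0,t_i]$ both $e_s(\sigma^i)$ and $e_s(\zeta)$ are uniformly close to $e_0(\xi)$. On $[t_i,T]$, we use $\zeta^i\to\zeta$ in $\Gamma$ and the uniform continuity of $s\mapsto e_s(\zeta)$.

By optimality, $J^{\mu_i}(\xi^i)\le J^{\mu_i}(\sigma^i)$. The finite term $\frac1p\int_0^{t_i}|(\xi^i)''|^p\,ds$ appears on both sides. Cancelling it, we obtain
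\begin{equation}\label{eq:cancel}
\frac1p\int_{t_i}^T|(\xi^i)''|^p\,ds+L^{\mu_i}(\xi^i)\le A(\zeta^i)+L^{\mu_i}(\sigma^i).
\end{equation}
The right-hand side tends to $J^\mu(\zeta)$, and $L^{\mu_i}(\xi^i)\to L^\mu(\xi)$. The functions $\mathbf 1_{(t_i,T)}(\xi^i)''$ are thus bounded in $L^p$. They converge to $\xi''$ as distributions on $(0,T)$, so $\xi''\in L^p$ and the convergence holds weakly in $L^p$. Taking the lower limit in \eqref{eq:cancel} yields $J^\mu(\xi)\le J^\mu(\zeta)$. Hence $\xi$ is optimal.
\end{proof}

\subsection{Bounds on optimal trajectories}

For $C>0$, set $K_C=\{(x,v)\in\Xi:|v|\le C\}$ and
\[
\Gamma_C=\{\xi\in\Gamma\cap W^{2,p}:\ \|\xi'\|_\infty\le C,\ \|\xi''\|_{L^p}\le C\}.
\]

\begin{proposition}\label{prop:bounds}
For all $\mu\in\cM$ and $\xi\in\opt{\mu}[x,v]$,
\begin{equation}\label{eq:bound}
J(\xi)\le u(x,v)+2B.
\end{equation}
If $\Theta\subset\Xad$ is compact and tame, there exists $C$, depending only on $\Omega$, $T$, $p$, $\ell$, $\Theta$ and $B$, such that $\opt{\mu}[x,v]\subset\Gamma_C$ for all $(x,v)\in\Theta$ and $\mu\in\cM$.
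\end{proposition}

\begin{proof}
Let $\zeta$ minimize $J$ on $\Gamma[x,v]$. Then $J(\xi)\le J^\mu(\xi)+B\le J^\mu(\zeta)+B\le J(\zeta)+2B$, which is \eqref{eq:bound}.

If $(x^i,v^i)\to(x,v)$ in $\Theta$, Lemma~\ref{lem:move} applied to $\zeta$ gives $\limsup u(x^i,v^i)\le\lim J(\zeta^i)=u(x,v)$. Thus $u$ is finite and upper semicontinuous on the compact set $\Theta$, hence bounded from above there. For $(x,v)\in\Theta$, \eqref{eq:bound} yields $A(\xi)\le\sup_\Theta u+2B-T\inf\ell$, and we conclude with \eqref{eq:holder}.
\end{proof}

\section{The mean field game}
\label{sec:mfg}

\subsection{Setting and notation}

The spaces $\cP(\Xi)$ and $\cP(\Gamma)$ of Borel probability measures carry the narrow topology, which is metrizable. For $\mu\in\cP(\Gamma)$, the distribution of states at time $t$ is $m^\mu(t)=e_t\sharp\mu$. Our hypotheses on the costs are those of \cite[Section 3.1]{AMMT}.

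\begin{assumption}\label{ass:mfg}
The function $\ell:\Xi\times[0,T]\to\R$ is continuous and bounded from below. The maps $F,G:\cP(\Xi)\to C_b^0(\Xi;\R)$ are continuous and bounded.
\end{assumption}

The cost $J^\mu$ of an agent is given by \eqref{eq:cost}, with $\cM=\cP(\Gamma)$ and
\[
P(\mu,\xi)=\int_0^TF[m^\mu(s)](e_s(\xi))\,ds+G[m^\mu(T)](e_T(\xi)).
\]
The measure $m^\mu(s)$ is continuous in $s$ and in $\mu$ separately. The integrand is therefore continuous in $s$ and, for fixed $s$, in $(\mu,\xi)$. By dominated convergence, $P$ is continuous. Hence Assumption~\ref{ass:cost} holds with
\[
B=T\sup_m\|F[m]\|_\infty+\sup_m\|G[m]\|_\infty.
\]

\subsection{Existence of an equilibrium}

Besides the portmanteau and Prokhorov theorems, see \cite[Section 5.1]{AGS}, we use two classical results, both of which are also used in \cite{AMMT}.

\begin{itemize}
\item \emph{Kakutani's theorem}, in the form due to Glicksberg \cite{G}. Let $\cK$ be a nonempty compact convex subset of a Hausdorff locally convex space. A multivalued map from $\cK$ to $\cK$ with nonempty convex values and closed graph has a fixed point.
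\item \emph{The selection theorem of Kuratowski and Ryll-Nardzewski} \cite{KRN}. Let $H$ map a measurable space to the nonempty closed subsets of a Polish space. If $\{z:H(z)\cap D\ne\emptyset\}$ is measurable for every closed set $D$, then $H$ has a measurable selection.
\end{itemize}

\begin{definition}[{\cite[Definition 3.1]{AMMT}}]
A measure $\mu\in\cP(\Gamma)$ is a \emph{constrained mean field game equilibrium} for $m_0\in\cP(\Xi)$ if $e_0\sharp\mu=m_0$ and
\[
\supp\mu\subset O(\mu):=\bigcup_{(x,v)\in\supp m_0}\opt{\mu}[x,v].
\]
\end{definition}

\begin{theorem}\label{th:main}
Let Assumption~\ref{ass:mfg} hold, and let $m_0\in\cP(\Xi)$ satisfy $m_0(\Xad)=1$.
\begin{enumerate}
\item[(i)] There exists a constrained mean field game equilibrium for $m_0$.
\item[(ii)] Suppose that $m_0$ is supported in a tame compact set $\Theta\subset\Xad$, and let $C$ be as in Proposition~\ref{prop:bounds}. Then every equilibrium $\mu$ for $m_0$ is supported in $\Gamma_C$. Moreover, $m^\mu\in C^{1-1/p}([0,T];\cP(K_C))$ for the Kantorovich--Rubinstein distance $W_1$.
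\end{enumerate}
\end{theorem}

\begin{proof}
The equilibria are the fixed points of the multivalued map
\[
E(\mu)=\{\nu\in\cP(\Gamma):\ e_0\sharp\nu=m_0,\ \supp\nu\subset O(\mu)\},
\]
whose values are convex. We apply Kakutani's theorem on the convex set
\[
\cK=\big\{\nu\in\cP(\Gamma):\ e_0\sharp\nu=m_0,\ \ \nu(J\le R+2B)\ge m_0(u\le R)\ \text{ for all }R\in\R\big\},
\]
seen in the space of finite signed measures on $\Gamma$ with the narrow topology. By \eqref{eq:bound}, $E(\mu)\subset\cK$ for every $\mu\in\cP(\Gamma)$.

\medskip\noindent\textbf{Step 1: $\cK$ is compact.}
By Lemma~\ref{lem:basic}, the sets $\{J\le R+2B\}$ are compact, and $m_0(u\le R)\to m_0(\Xad)=1$ as $R\to\infty$. Hence $\cK$ is tight. It is closed by the portmanteau theorem, and thus compact by Prokhorov's theorem.

\medskip\noindent\textbf{Step 2: $E(\mu)$, and hence $\cK$, is nonempty.}
The set $O(\mu)$ is closed by Proposition~\ref{prop:closed}. It is $\sigma$-compact, being contained in $\bigcup_{k\ge1}\{J\le k\}$. On the Borel set $S=\Xad\cap\supp m_0$, the map $z\mapsto\opt{\mu}[z]$ has nonempty closed values. If $D\subset\Gamma$ is closed, then
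\[
\{z\in S:\ \opt{\mu}[z]\cap D\ne\emptyset\}=e_0(O(\mu)\cap D)
\]
is $\sigma$-compact, hence Borel. There is thus a Borel selection $j:S\to O(\mu)$. Since $m_0(S)=1$, we have $j\sharp m_0\in E(\mu)$.

\medskip\noindent\textbf{Step 3: the graph of $E$ is closed.}
Let $\mu_i\to\mu$ and $\nu_i\to\nu$, with $\nu_i\in E(\mu_i)$. Then $e_0\sharp\nu=m_0$. If $\xi\in\supp\nu$, every open ball $U$ centered at $\xi$ satisfies $\liminf\nu_i(U)\ge\nu(U)>0$. Hence $\xi$ is the limit of curves $\xi^i\in\supp\nu_i\subset O(\mu_i)$. Since $\supp m_0$ is closed, Proposition~\ref{prop:closed} gives $\xi\in O(\mu)$. Thus $\nu\in E(\mu)$.

\medskip
Kakutani's theorem now yields (i). In the situation of (ii), Proposition~\ref{prop:bounds} gives $\supp\mu\subset O(\mu)\subset\Gamma_C$. Therefore $m^\mu(t)$ is supported in $K_C$ and, by \eqref{eq:holder},
\[
W_1(m^\mu(t),m^\mu(s))\le\int_\Gamma|e_t(\xi)-e_s(\xi)|\,d\mu(\xi)\le C|t-s|+C|t-s|^{1-\frac1p}.\qedhere
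\]
\end{proof}

\begin{remark}
For $p=2$, the compact sets $\Theta_r$ in \cite[Assumption 3.1]{AMMT} are tame, so (i) and (ii) give \cite[Theorem 3.2]{AMMT} in full. For that theorem alone, Lemma~\ref{lem:wait} can be skipped, since $t_i=0$ will do. For $p=2$ and $n=1$, (i) gives \cite[Theorem 4.2]{AMMT} without its extra assumption on the running cost.

The trajectories of \cite{AMMT} are required to have an absolutely continuous velocity, and carry the same $C^1$ distance. This makes no difference, because the support of an equilibrium consists of $W^{2,p}$ curves.
\end{remark}

\begin{remark}
The condition $m_0(\Xad)=1$ is necessary, because $e_0(\Gamma)\subset\Xad$.
\end{remark}

\section{The case of a convex polygonal domain of $\R^2$}
\label{sec:polygon}

Now let $\overline\Omega=\bigcap_k\{d_k\le0\}$ be a bounded convex polygon. Here $d_k$ is the affine function that vanishes on the $k$-th side and whose gradient is the outer unit normal $n_k$. We call $k$ \emph{active} at $x$ if $d_k(x)=0$. The set $\Xad$ consists of the $(x,v)\in\Xi$ such that $v\cdot n_k\le0$ for every $k$ active at $x$. A sequence in $\Xad$ with limit $(x,v)\in\Xad$ is tame if \eqref{eq:tame} holds with $d_k$ in place of $d$, for every $k$ active at $x$.

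\begin{theorem}\label{th:polygon}
Theorem~\ref{th:main} holds in this setting under the following additional assumption: every sequence in $\Xad\cap\supp m_0$ that converges to some $(x,v)\in\Xad$, with $x$ a vertex, is tame.
\end{theorem}

\begin{remark}
For $p=2$, this contains the existence result of \cite[Section 5.2]{AMMT}. Indeed, the first two conditions of \cite[Proposition 5.1]{AMMT} are exactly tameness. The third one reads
\[
(v^i\cdot n_k)_+\big(|x-x^i|^{2/3}+|v^i|^2\big)=o(|d_k(x^i)|),
\]
and it implies tameness because $(v^i\cdot n_k)_+^3\le(v^i\cdot n_k)_+|v^i|^2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:polygon}]
At any $x\in\overline\Omega$, at most two indices are active, and the corresponding normals are linearly independent. We may therefore choose affine local coordinates whose constrained coordinates are the functions $-d_k$, $k$ active at $x$. The constructions in Lemmas~\ref{lem:basic} and~\ref{lem:move} keep each constrained coordinate nonnegative separately. These lemmas and Proposition~\ref{prop:bounds} thus hold with the same proofs.

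Next, consider Lemma~\ref{lem:wait} for curves with $e_0(\xi^i)\in\supp m_0$. If exactly one index $k$ is active at $\xi(0)$, its proof applies with $d_k$ in place of $d$. If $\xi(0)$ is an interior point, we take $t_i=0$. If it is a vertex, the additional assumption again allows $t_i=0$. Proposition~\ref{prop:closed} follows for curves starting in $\supp m_0$, and the proof of Theorem~\ref{th:main} applies it only to such curves.
\end{proof}

\end{document}
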